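# Anomaly Search with Multiple Plays: The Optimal Risk up to a Bounded Number of Observations and Switches

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker must locate $L$ anomalous processes among $M$, observing $K$ at a time. A time step costs $c$, a switch costs $s$, and a wrong decision costs $1$. For $s=O(c)$, the minimal Bayes risk is known to be asymptotic to $cT$, where $T=\log(1/c)/I$ and $I$ is an information rate. We determine the minimal risk up to an additive $O(c+s)$, for all $M,K,L$ and uniformly in $s$. For $s=O(c)$ it equals
$$cT+c\kappa\sqrt T+d\,s\log_2\log\log(1/c)+O(c),$$
with explicit $\kappa$ and an explicit integer $d$. The expansion follows from matching bounds on the trade-off between delay and switching. We assume that the log-likelihood ratio has a finite third moment, and show that no lower power moment suffices.

*Index Terms:* Anomaly search, switching cost, controlled sensing, higher-order asymptotics.

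## I. Introduction

We study the search for $L$ targets hidden in $M$ cells, of which $K$ can be probed at each time. A target produces observations with density $g$, and a normal cell produces observations with density $f$. The searcher pays for delay, for errors, and for moving a probe to another cell.

Lambez and Cohen [1] proposed the CCS policy for this problem. Their main theorem, for $s=O(c)$ and $K\ge L$, gives error probability $O(c)$, a bounded expected number of switches, and risk $(1+o(1))cT$. At this precision the switching cost is invisible: any $o(T)$ switches are free. We determine how many switches an optimal policy makes and what they contribute to the risk.

### A. Connection with Sequential Design of Experiments

The problem is an instance of Chernoff's sequential design [2]. Cohen and Zhao [3] found the rate $I$. First-order results with switching costs appear in [1], [4], [5].

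Finer results are known without switching costs. Keener [6] identified a Gaussian correction under regularity conditions, and Lalley and Lorden [7] obtained bounded excess delay under a drift condition. For bounded log-likelihood ratios, Peng and Cheng [8] give the Gaussian term with remainder $o(\sqrt T)$ when the optimal allocation is unique. They obtain bounded excess when that term vanishes for every optimal allocation. Without sampling control the square-root term goes back to [9], and Liu and Song [10] obtain it for multiple streams with remainder $O(T^{1/4+\epsilon})$. Thus the presence of a square-root term is not new.

### B. Main Results

Theorem 1 determines the switching term, including its coefficient, and reduces the remainder to $O(c+s)$ throughout the parameter range. Its converse holds for every policy. When $2\le K<M$, it shows that a policy with a bounded expected number of switches, such as CCS, loses at least $cT^{\gamma}$ against the optimum for some $\gamma>0$, if $s=O(c)$.

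Theorem 2 concerns the hypotheses. With finite divergences alone, the three conclusions of [1] extend to all $K$ and all $s=o(cT)$. The finer expansion can fail if only a moment of order $p<3$ is assumed.

### C. Other Related Work

Our policy uses the exploration rule of [1], the gap rule of [11] when $K=M$, and preemptive scheduling in the spirit of McNaughton [12]. Stage lengths that shrink roughly by square roots are due to Bartroff [13] in multistage testing. Double-logarithmic switch counts are familiar in bandit problems [14], [15]. A shortfall estimate similar to Lemma 10 appears in [8].

The bibliography of [8] also lists a work titled *Two-regime Chernoff–KL duality and the exact double-logarithmic switching law for active sequential hypothesis testing*. We have not seen it, and claim no priority for the double-logarithmic order as such.

## II. System Model and Problem Statement

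Let $1\le L<M$, $N=M-L$ and $1\le K\le M$. The target set has a prior $\pi$ that charges every $L$-subset. Given this set, observations are independent across cells and times.

A possibly randomized policy $\Gamma$ selects a $K$-set $\phi(t)$ from the past, stops at time $\tau$, and declares an $L$-set. Let $P_e$ be its error probability and $\tau_{sw}=\sum_{t=2}^{\tau}|\phi(t)\setminus\phi(t-1)|$. The Bayes risk and its infimum are
$$R(\Gamma)=P_e+c\,\mathbf E\tau+s\,\mathbf E\tau_{sw},\qquad R^*=\inf_\Gamma R(\Gamma).$$

Put $\ell=\log(g/f)$, $D_1=D(g\|f)$ and $D_0=D(f\|g)$, with $0<D_0,D_1<\infty$. Let $\sigma_1^2,\sigma_0^2$ be the variances of $\ell$ under $g,f$. Exchanging $(g,L)$ with $(f,N)$ gives an equivalent problem, so we may assume
$$\rho:=ND_1/D_0-L\ge0 .$$
Define
$$I=\min(K,L)\frac{D_1}{L}+(K-L)^+\frac{D_0}{N},\qquad A=\log\frac1c,\qquad T=\frac AI .$$
This agrees with the rate in [1], except that the second branch of the formula there is valid only for $K\le M-L$.

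## III. The Staged Consecutive Sensing (SCS) Policy

We distinguish three cases.

| Case | Condition | $\beta_1$ | $\beta_0$ | $d$ |
|---|---|---|---|---|
| 1 | $K=1$, or $K<L$, or ($\rho=0$ and $K\le M-2$) | $0$ | $0$ | $K$ if $K\ge2$; $0$ if $K=1$ |
| 2 | all other $K<M$ | $\rho/(\rho+K)$ | $0$ | $M-2$ |
| 3 | $K=M$ | $D_1/I$ | $D_0/I$ | $0$ |

Let $\gamma_n$ be the expected maximum of $n$ independent standard normal variables, and set
$$\kappa=\beta_1\gamma_L\frac{\sigma_1}{D_1}+\beta_0\gamma_N\frac{\sigma_0}{D_0},\qquad \Lambda(u)=\Big(\log_2\frac{\log A}{\log(2+u)}\Big)^+ .$$

Let $S_m$ be the sum of $\ell$ over the observations retained from cell $m$. Suppose for the moment that the set $P$ of targets and the set $Q$ of normal cells are known. Normalize the sums as $x_m=S_m/D_1$ on $P$ and $x_m=-S_m/D_0$ on $Q$, so that each observation adds $1$ on average. The log-likelihood ratio against the closest alternative is
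$$\Delta(x)=D_1\min_Px+D_0\min_Qx .$$

Let $\mathcal L$ be the line of vectors that are constant on $P$, constant on $Q$, and satisfy $\Delta=A$. Its direction $w$ equals $1/D_1$ on $P$ and $-1/D_0$ on $Q$.

Put $\alpha_m=(D_1/I-\beta_1)/L$ on $P$ and $\alpha_m=(D_0/I-\beta_0)/N$ on $Q$. The remaining time is predicted by
$$\begin{aligned}\Phi(x)&=T-\alpha\cdot x-\beta_1\min_Px-\beta_0\min_Qx\\&=\frac{A-\Delta(x)}I-\sum_{i\in P}\alpha_i\big(x_i-\min_Px\big)-\sum_{j\in Q}\alpha_j\big(x_j-\min_Qx\big).\end{aligned}\tag{1}$$
This function is Lipschitz and vanishes on $\mathcal L$.

In Case 1, let $\mathcal C=P$ if $\rho>0$ and $\mathcal C=P\cup Q$ if $\rho=0$. Then $\alpha_m=1/K$ on $\mathcal C$ and $0<\alpha_m<1/K$ elsewhere. In Case 2, $\alpha_m=1/(\rho+K)=(1-\beta_1)/K$ for all $m$. In Case 3, $\alpha=0$.

In Case 3, SCS probes every cell. It stops when the $L$th and $(L+1)$th largest sums differ by at least $A$, and declares the top $L$ cells. We now describe Cases 1 and 2.

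### A. Exploration and Exploitation

The true sets are unknown, so the policy treats $P$ and $Q$ as sets of *roles*, each held by one cell. It plans its steps in terms of roles. The planning statistic $x_m$ sums $\ell/D_1$ (for $m\in P$) or $-\ell/D_0$ (for $m\in Q$) over the planned observations taken in role $m$. Let $\tilde x_m$ be the similarly normalized sum $S$ of the cell that currently holds role $m$.

**1) Exploration.** Before each planned step and each stopping check, perform the following *update*. While the number of positive sums $S_m$ differs from $L$, make a *round* of $\lceil M/K\rceil$ steps, retaining one observation from every cell. Then assign the roles in $P$ to the cells with positive sums. A cell keeps its role if that role agrees with its sign.

**2) Main phase.** The policy has a parameter $b\ge b_0$. Define levels
$$h_0=T,\qquad h_k=\sqrt{h_{k-1}}\,\log h_{k-1},$$
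and let $k_*$ be the first $k$ with $h_k\le b$. Fix a small $\varepsilon>0$ depending on $M$, then a much smaller $\eta>0$. Take $b_0$ so large that, for $1\le k\le k_*$,
$$2/\eta\le h_k\le\eta h_{k-1},\qquad \log h_k\le\tfrac34\log h_{k-1}.\tag{2}$$

For $K\ge2$, run stages $k=1,\dots,k_*$, described below. Stage $k$ has level $h_k$, a length $n$, and real workloads in $[0,n]$ that sum to $Kn$. Round each workload up or down, preserving the sum, and execute them as in Lemma 6.

The *error* $e$ of a stage is the largest absolute difference, over roles and times, between the increase of $x_m$ in the stage and the number of samples of $m$ in it. A stage of level $h$ is *accurate* if $e+1\le\eta h$. The main phase is abandoned at the end of the first inaccurate stage.

**3) Closing phase.** Let $z^*$ be a point of $\mathcal L$ nearest to $x$ in the sup norm at the end of the main phase. If $\tilde x\ge z^*$ after an update, stop and declare the holders of $P$. Otherwise probe the first role with $\tilde x_m<z_m^*$, changing the planned set by at most one swap. Retain only that role's observation.

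### B. Stages in Case 1

Put $\bar z=KT/|\mathcal C|$. The vector equal to $\bar z$ on $\mathcal C$ and $0$ elsewhere lies on $\mathcal L$. To *retire* a role means to probe it consecutively until $x_m\ge\bar z$.

If $K=1$, the main phase simply retires the roles of $\mathcal C$ in turn.

If $K\ge2$, choose $\mathcal C_0\subset\mathcal C$ with $K+1$ elements. Let $p_m=\varepsilon$ on $\mathcal C\setminus\mathcal C_0$, and let $p$ be constant on $\mathcal C_0$ with $\sum_{\mathcal C}p_m=K$.

- Stage 1 has length $n=\lfloor T-h_1\rfloor$ and workloads $\bar z-(T-n)p_m$ on $\mathcal C$.
- An extra *retirement stage*, of level $h_1$, follows. One probe retires the roles of $\mathcal C\setminus\mathcal C_0$ in turn, while the others stay on fixed roles of $\mathcal C_0$.
- Stage $k\ge2$ uses only $\mathcal C_0$. With $r=\sum_{\mathcal C_0}(\bar z-x_m)/K$, its length is $n=\lfloor r-h_k\rfloor$ and its workloads are $\bar z-x_m-(r-n)K/(K+1)$.

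### C. Stages in Case 2

Let $u_i=x_i-\min_Px$ be the lead of role $i\in P$, and let $\bar x_Q$ be the average of $x$ over $Q$. Stage $k$ has length $n=\lfloor\Phi(x)-h_k\rfloor$ and workloads $n-o_m$, where the idle times are
$$o_i=(u_i-\varepsilon h_k)^+\quad(i\in P),\qquad o_j=x_j-\bar x_Q+\frac{(M-K)n-\sum_{i\in P}o_i}{N}\quad(j\in Q).\tag{3}$$
A target role therefore rests only when its lead is too large for later noise to erase.

### D. Performance Analysis

Constants below depend only on $M,K,L,f,g,\pi$, and $c$ is sufficiently small.

**Theorem 1.** *Assume that $|\ell|^3$ is integrable under $f$ and $g$.*

1. *(Error bound.) SCS satisfies $P_e\le\big(\binom ML-1\big)c$.*

2. *(Trade-off between delay and switching.) For every $b\ge b_0$, SCS satisfies*
$$\mathbf E\tau\le T+\kappa\sqrt T+Cb,\qquad \mathbf E\tau_{sw}\le d\,\Lambda(b)+C .$$
*Conversely, for any policy with $\mathbf E\tau<\infty$, put $\mathcal E=\mathbf E\tau+P_e/c-T-\kappa\sqrt T$. Then*
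$$\mathcal E\ge-C,\qquad \mathbf E\tau_{sw}\ge d\,\Lambda(\mathcal E^+)-C .$$

3. *(Optimal risk.) Uniformly in $s\ge0$,*
$$R^*=cT+c\kappa\sqrt T+d\,s\,\Lambda(s/c)+O(c+s).\tag{4}$$
*SCS with $b=\max(b_0,s/c)$ attains this expansion.*

For example, take $L=1$, $\rho>0$, $2\le K<M$ and $s=O(c)$. Then
$$R^*=cT+(M-2)\,s\log_2\log\log(1/c)+O(c),$$
and the switching coefficient does not depend on $K$.

**Theorem 2.**

1. *(Finite divergences only.) With no further moment assumption, a one-stage version of SCS has $P_e=O(c)$, $\mathbf E\tau_{sw}=O(1)$ and $\mathbf E\tau\le(1+o(1))T$. Moreover $R^*\sim cT$ whenever $s=o(cT)$.*

2. *(Sharpness of the moment condition.) For each $p<3$ there are $f,g$, with $|\ell|^p$ integrable under both, for which (4) fails.*

The proofs are in the Appendix. The idea is that $r$ steps create noise of order $\sqrt r$, which later steps must correct. A stage does this with $d$ switches and roughly halves the logarithm of the remaining time. With fewer than $d$ switches, some linear combination of the sums has noise but no drift, and so cannot be corrected.

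## IV. Conclusions

The minimal risk is now known up to the cost of a bounded number of observations and switches. We have not identified the bounded term. In particular, (4) does not give the leading constant when $s$ is of order $cT$ or larger. The results are asymptotic, and the constants of the policy have not been tuned.

## V. Appendix

Fix the true hypothesis; expectations refer to it until we average over $\pi$. Positive constants $a,C$ may change between occurrences, and norms are sup norms.

We use three standard facts about sums $\Sigma_n$ of i.i.d. centered nondegenerate variables. The last two require a third moment, and they are our only uses of it.

- **(F1)** $\sup_z\mathbf P(|\Sigma_n-z|\le u)\le C(1+u)/\sqrt{n+1}$ (Kolmogorov–Rogozin; see [16]).
- **(F2)** $\mathbf P(\max_{k\le n}|\Sigma_k|\ge u)\le Cnu^{-3}+Ce^{-au^2/n}$ (Fuk–Nagaev [17], with Etemadi's maximal inequality).
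- **(F3)** $\Sigma_n$ can be coupled with a centered normal variable of the same variance so that their expected distance is at most $C$ [18].

### A. Random Walk Estimates

Both halves of the proof use i.i.d. vectors $\xi(t)$, each independent of the past, with independent centered coordinates. For $m\in P$, the variable $1+\xi_m$ has the law of $\ell/D_1$ under $g$. For $m\in Q$, it has the law of $-\ell/D_0$ under $f$. These laws are nondegenerate because $f\ne g$.

Let $Z(t)=\sum_{r\le t}\xi(r)$. Let $n_m(t)$ count the predictably chosen times up to $t$ at which $m$ is sampled, and let $Y_m(t)$ sum $\xi_m$ over those times. Put
$$Y^*(t)=\max_{r\le t}\|Y(r)\|,\qquad \Psi(t)=-\beta_1\min_PZ(t)-\beta_0\min_QZ(t).$$
Applying (F3) to each coordinate gives
$$\mathbf E\Psi(\lfloor T\rfloor)=\kappa\sqrt T+O(1).\tag{5}$$

**Lemma 1.** *The partial sums $R_n$ of $1+\xi_m$ along predictably chosen times satisfy $R_n\ge n/2-F$ for all $n$, where $F\ge0$ and $\mathbf EF\le C$.*

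*Proof.* We have $\mathbf E_ge^{-\ell}=\mathbf E_fe^{\ell}=1$. Hence $\mathbf Ee^{-a(1/2+\xi_m)}\le1$ for small $a$. The maximal inequality gives $\sup_n(n/2-R_n)$ an exponential tail. ∎

Below, $F$ also denotes a bounded combination of such variables.

**Lemma 2 (Overshoot).** *Let $X_t$ be adapted, let $X_0<z$, and let $\theta$ be the first time that $X_t\ge z$. Suppose that, up to time $\theta$:*

*(i) $X_{t+1}-X_t\le\zeta_{t+1}+v_{t+1}$, where the $\zeta_t$ are i.i.d., square integrable and independent of the past, $v_t\ge0$, and $\mathbf E\sum_tv_t\le C$;*

*(ii) for every stopping time $t$, $X_{t+n}-X_t\ge an-F_t$ for all $n$, with $\mathbf E F_t\le C$.*

*Then $\mathbf E(X_\theta-z)\le C$.*

*Proof.* Apply (ii) at the first visit to $[z-k-1,z-k)$. The expected time spent in this interval before $\theta$ is at most $C$. Also
$$X_\theta-z\le\sum_tv_t+\sum_{t<\theta}\big(\zeta_{t+1}-(z-X_t)\big)^+ .$$
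The right side has mean at most $C+C\sum_{k\ge0}\mathbf E(\zeta_1-k)^+<\infty$. ∎

**Lemma 3 (Random times).** *Let $\theta$ be an integrable stopping time and $V\ge0$ a random variable. Consider the condition*
$$|t-T|\le C_0(Y^*(t)+V).\tag{6}$$

*(a) If (6) holds whenever $\theta\le t<\lfloor T\rfloor$, then $\mathbf E\Psi(\theta)\ge\mathbf E\Psi(\lfloor T\rfloor)-C(1+\mathbf EV)$.*

*(b) If (6) holds whenever $\lfloor T\rfloor\le t<\theta$, then $\mathbf E\Psi(\theta)\le\mathbf E\Psi(\lfloor T\rfloor)+C(1+\mathbf EV)$.*

*Proof.* Let $q_t$ be the conditional mean of $\Psi(t+1)-\Psi(t)$. Compare each new minimum with the coordinate that was minimal at time $t$. This gives
$$0\le q_t\le\sum_{i\ne j}\psi_{ij}\big(Z_i(t)-Z_j(t)\big),\qquad \psi_{ij}(u)=\mathbf E(|\xi_i-\xi_j|-|u|)^+ .$$
Each $\psi_{ij}$ is bounded, decreasing in $|u|$, and integrable. By (F1), conditionally on the history up to time $t-n$, the mean of $q_t$ is at most $C/\sqrt{n+1}$.

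Split $\{1,\dots,t\}$, starting from its end, into blocks of lengths $1,2,4,\dots$; the earliest block may be incomplete. Let $O_k$ be the oscillation of $Y$ on block $k\ge0$. Doob's inequality gives $\mathbf EO_k^2\le C2^k$. This block is followed by $2^k-1$ steps, so $\mathbf E[q_tO_k^2]\le C2^{k/2}$.

Since $Y^*(t)\le\sum_kO_k$, Minkowski's inequality with weight $q_t$ gives $\mathbf E[q_tY^*(t)^2]\le C\sqrt t$. Therefore
$$\sum_t\mathbf E\big[q_t;\ |t-T|\le2C_0Y^*(t)\big]\le C\sum_t\min\Big(\frac1{\sqrt{t+1}},\frac{\sqrt t}{(t-T)^2}\Big)\le C,$$
as one sees by splitting at $|t-T|=\sqrt T$. The times with $|t-T|\le2C_0V$ contribute at most $C(1+\mathbf EV)$. Both claims follow from the optional stopping identity
$$\mathbf E\Psi(\theta)-\mathbf E\Psi(\lfloor T\rfloor)=\mathbf E\sum_{\lfloor T\rfloor\le t<\theta}q_t-\mathbf E\sum_{\theta\le t<\lfloor T\rfloor}q_t .\qquad∎$$

### B. Analysis of SCS

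**Lemma 4 (Error bound).** *SCS declares any given wrong set with probability at most $c$.*

*Proof.* At stopping, the sum of each declared cell exceeds that of each other cell by at least $A$. The likelihood ratio of the true set to the declared set, based on the retained data, is thus at most $e^{-A}$. Change measure. ∎

**This proves Statement 1 of Theorem 1.**

In Cases 1 and 2, let time $t$ count planned steps only. If role $m$ is sampled at step $t$ and its holder is of the correct type, let $1+\xi_m(t)$ be the increment of $x_m$. Otherwise let $\xi_m(t)$ be a fresh draw from the prescribed law. The past at time $t$ includes everything that precedes planned step $t+1$. The vectors $\xi(t)$ then have the properties required in Section V-A.

**Lemma 5 (Exploration).** *There are variables $G,V$ with $\mathbf EG+\mathbf EV\le C$ such that:*

*(a) there are at most $G$ rounds and at most $MG$ changes of role;*

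*(b) the process $x_m(t)-n_m(t)-Y_m(t)$ has total variation at most $V$, summed over $m$;*

*(c) $\|\tilde x-x\|\le V$ after every update.*

*Only finiteness of $D_0,D_1$ is needed.*

*Proof.* Let $G_m\ge1$ be the least number of retained observations from which onward the sum of cell $m$ always has the correct sign. Put $G=\max_mG_m$ and $q=\int\sqrt{fg}<1$. The sign after $k$ observations is wrong with probability at most $q^k$, so $G$ has an exponential tail.

For a target, with observations $\ell_1,\ell_2,\dots$,
$$\mathbf E\big[|\ell_r|;\,G_m\ge r\big]\le\sum_{k\ge r-1}\mathbf E\big[|\ell_r|e^{-(\ell_1+\dots+\ell_k)/2}\big]\le Cq^r .$$
The same bound holds for normal cells. Hence $\mathbf E\sum_{r\le G_m}|\ell_r|\le C$.

A round starts only if some sign is wrong, and it samples every cell. So there are at most $G$ rounds. A cell that has at least $G_m$ observations at an update holds a role of the correct type and keeps it forever. Apart from the first update, a cell changes role only after being sampled. This proves (a).

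Call an observation *irregular* if it belongs to a round or is among the first $G_m$ of its cell. Let $V$ be the sum of the following terms:

- $(D_0^{-1}+D_1^{-1})|\ell|$ for each irregular observation;
- $|1+\xi_m(t)|$ for each planned sample from a holder of the wrong type.

There are at most $MG$ observations in rounds and at most $MG$ samples of the wrong type. Both kinds are selected predictably, so Wald's identity and the preceding bound give $\mathbf EV\le C$. Every regular observation is taken in its cell's permanent, correct role. This gives (b) and (c). ∎

**Lemma 6 (Scheduling).** *Suppose $k$ roles have integer workloads in $[0,n]$ summing to $Kn$. Starting from any $K$ of these roles, the workloads can be executed in $n$ steps with at most $k-1$ switches. If a starting role has workload $n$, then $k-2$ switches suffice.*

*Proof.* Before each step make the following swaps, as long as either applies.

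- Replace a probed role whose workload is exhausted by an unprobed role with positive remaining workload.
- Bring in an unprobed role whose remaining workload equals the remaining time, in place of a probed role with smaller remaining workload.

Partners exist because the remaining workloads sum to $K$ times the remaining time.

Call a role *settled* if it is unprobed and exhausted, or probed with workload equal to the remaining time. Settled roles remain settled. Each swap involves two unsettled roles and settles at least one. Hence the number of swaps, if positive, is less than the initial number of unsettled roles. ∎

**Lemma 7 (Feasibility).** *Suppose all earlier stages were accurate. Then stage $k$ has length $n\le2h_{k-1}$ and workloads in $[0,n]$. For $k\ge3$ it makes at most $d$ switches. In Case 2, a role that minimizes $x$ over $P$ at the start of stage $k$ is sampled at every planned step up to the end of that stage.*

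*Proof.* Implied constants here depend only on $M$.

*Case 1.* In stage 1, each workload divided by $n$ is $K/|\mathcal C|+O(\eta)\in(0,1)$. After an accurate stage 1, $\bar z-x_m=(p_m+O(\eta))h_1$. An accurate retirement stage therefore lasts $O(\varepsilon+\eta)h_1$ steps.

Consequently, at the start of each stage $k\ge2$,
$$\bar z-x_m=\big(K/(K+1)+O(\varepsilon+\eta)\big)h_{k-1}\qquad(m\in\mathcal C_0).$$
Each workload divided by $n$ is then $K/(K+1)+O(\varepsilon+\eta)\in(0,1)$. Lemma 6, with $K+1$ roles, gives at most $K$ switches.

*Case 2.* Stage 1 is feasible because $x=0$. Without noise or rounding, stage $k$ would end with leads $\min(u_i,\varepsilon h_k)$, equal coordinates on $Q$, and $\Phi\in[h_k,h_k+1)$. If the stage is accurate, each coordinate is within $\eta h_k$ of this planned state. At the start of stage $k+1$ we thus have
$$u_i\le(\varepsilon+2\eta)h_k,\qquad |x_j-\bar x_Q|\le2\eta h_k,\qquad h_k/2\le n\le2h_k .$$

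If $o_i>0$ in stage $k$, then now $u_i\ge(\varepsilon-2\eta)h_k$. By (2),
$$o_i>0\text{ in stage }k\quad\Longrightarrow\quad o_i\ge\varepsilon h_k/2\text{ in stage }k+1.\tag{7}$$

The bounds above give $0\le o_i\le n$ on $P$. They also give $o_j\ge0$ on $Q$, since $M-K\ge1$. Finally,
$$n-o_j=\frac{(K-L)n+\sum_Po_i}{N}-(x_j-\bar x_Q).$$
This is nonnegative if $K>L$. Suppose $K=L$. If no role of $Q$ has been sampled, then $x_j=\bar x_Q$. Otherwise some role of $P$ has rested, and (7) gives $\sum_Po_i\ge\varepsilon h_k/2\ge2N\eta h_k$. So the workloads are feasible.

A minimizing role has $o_i=0$. By (7), it had $o_i=0$ in every earlier stage. It therefore belongs to the starting set and has workload $n$. Lemma 6 gives at most $M-2$ switches. ∎

Let $\nu$ be the number of planned steps in the main phase, and put $H=\operatorname{dist}(x(\nu),\mathcal L)$.

**Lemma 8.** $\mathbf EH\le Cb$.

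*Proof.* By Lemmas 1 and 5(b), Lemma 2 applies to each retirement. The total overshoot $\Omega$ thus has bounded mean. This settles $K=1$. If $K\ge2$ and $k_*=0$, then $H\le CT\le Cb$.

Otherwise, let the last executed stage have level $h$ and error $e$. The planned end states give $H\le C(h+e)+\Omega$. This also holds for the retirement stage, whose length is at most $C(h_1+e)$. An inaccurate stage has $e>\eta h/2$, so
$$H\le Cb+\Omega+C\sum_{\text{executed stages}}e\,\mathbf 1\{e>\eta h/2\}.$$

Write $e\le e^\circ+V'$, where $e^\circ$ is the largest displacement of $Y$ in the stage. By Lemma 5(b), the terms $V'$ sum to at most $V$. Also
$$e\,\mathbf 1\{e>\eta h/2\}\le2e^\circ\mathbf 1\{e^\circ>\eta h/4\}+2V' .$$

The schedule of stage $k$ is fixed at its start. Integrating (F2) gives
$$\mathbf E[e^\circ;\,e^\circ>\eta h_k/4]\le C\frac{h_{k-1}}{h_k^2}+Ch_ke^{-a\log^2h_{k-1}}\le\frac C{\log^2h_{k-1}} .$$
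By (2), these bounds have a bounded sum.

The retirement stage lasts at most $C(h_1+V+F)$ steps, by Lemma 1. Doob's inequality gives $\mathbf E(e^\circ)^2\le Ch_1$, so this stage also contributes at most $C$. ∎

**Lemma 9.** *SCS satisfies $\mathbf E\tau\le T+\mathbf E\Psi(\lfloor T\rfloor)+Cb$ and $\mathbf E\tau_{sw}\le d\Lambda(b)+C$.*

*Proof. Case 3.* There are no switches, and $\tau$ is at most the first time $\theta$ at which $\Delta\ge A$. Here $\Delta(x(t))=I(t-\Psi(t))$. Lemma 1 shows that $\theta$ is integrable and that Lemma 2 applies. Hence $\mathbf E\theta\le T+\mathbf E\Psi(\theta)+C$. For $t<\theta$ we have $t-T<\Psi(t)\le Y^*(t)$. Now apply Lemma 3(b) with $V=1$.

*Delay in Cases 1 and 2.* The time $\nu$ is integrable, by Lemmas 1 and 7. Every set $B$ used in the main phase has $\sum_B\alpha_m=1-\beta_1$. Also $|\Phi(x(\nu))|\le CH$.

In Case 2, some role of $P$ is sampled throughout the main phase. The coordinates of $x(\nu)$ on $P$ differ by at most $2H$. Therefore
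$$\min_Px(\nu)\ge\nu+\min_PZ(\nu)-V-2H .$$
In both cases, (1) now gives
$$\nu\le T+\Psi(\nu)-\alpha\cdot Y(\nu)+C(H+V).\tag{8}$$

In Case 1, $\Psi=0$. In Case 2, consider a stage starting at time $t$. By Lemma 7 the minimizing role has never rested, so $\Phi(x(t))\le T-t+C(Y^*(t)+V)$. The stage ends by time $t+\Phi(x(t))$. Hence Lemma 3(b) applies to $\nu$, with $V+1$ in place of $V$. Taking expectations in (8) yields
$$\mathbf E\nu\le T+\mathbf E\Psi(\lfloor T\rfloor)+Cb .$$

In the closing phase, role $m$ is sampled only while $x_m<z_m^*+V$. The corresponding sum of $1+\xi_m$ is then below $H+2V$. By Lemma 1, this phase lasts at most $C(1+H+V+F)$ steps. Exploration takes at most $MG$ further steps. The delay bound follows.

*Switches in Cases 1 and 2.* The planned sets of the main phase make at most $dk_*+C$ switches. In the closing phase, at most $M$ switches occur between successive interruptions by a round or a change of role. These interruptions add at most $CG$ switches in total.

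Finally, with $a_k=\log h_k$,
$$\log_2a_k=\log_2a_{k-1}-1+O\big((\log a_{k-1})/a_{k-1}\big).$$
The error terms have a bounded sum by (2). If $k_*\ge1$, then $a_{k_*-1}>\log b$. Hence $k_*\le\Lambda(b)+C$. ∎

Together with (5), **this proves the first half of Statement 2.**

### C. The Converse

Consider any policy with $\mathbf E\tau<\infty$. Now $P,Q$ are the true sets, $t$ is ordinary time, and $S_m$ includes every observation made from cell $m$. Generate an observation for each cell at each time, whether or not it is probed. This defines $\xi(t)$, and $x_m(t)=n_m(t)+Y_m(t)$, frozen after $\tau$.

Write $\Delta=\Delta(x(\tau))$ and $U=(A-\Delta)^+$.

**Lemma 10 (Shortfall).** *For every $C_1$ there is $C_2$ such that $C_1\mathbf EU\le P_e/c+C_2$.*

*Proof.* Let $p$ be the posterior probability of $P$ at time $\tau$. Form $P'$ by exchanging the member of $P$ with the smallest sum and the member of $Q$ with the largest sum. Its posterior probability is at least $\pi_{\min}p\,e^{-\Delta}$. At least one of $P,P'$ is not declared, so the posterior error probability is at least $\pi_{\min}p\min(1,e^{-\Delta})$.

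Taking expectations gives
$$P_e/c\ge\pi_{\min}^2\,\mathbf E\big[e^{\min(U,A)};\,U>0\big].$$
Moreover $U\le\min(U,A)+\Delta^-$, and $\mathbf E\Delta^-\le C$ by Lemma 1. The claim follows because $C_1u\le\pi_{\min}^2e^u+C$ for $u\ge0$. ∎

Define the *efficient* $K$-sets as follows.

- In Case 1, they are the subsets of $\mathcal C$.
- In Case 2 with $\rho>0$, they are the sets containing $i_*$, a target that is probed most often up to time $\tau$.
- Otherwise all sets are efficient.

Let $J$ count the steps up to $\tau$ that use inefficient sets. Put $W=J+\operatorname{dist}(x(\tau),\mathcal L)$ if $K<M$, and $W=0$ if $K=M$.

**Lemma 11 (Delay).** $\mathbf E\tau+P_e/c\ge T+\mathbf E\Psi(\lfloor T\rfloor)+a\,\mathbf EW-C$.

*Proof.* By (1), $\tau=T-\Phi(x(\tau))+\Theta$, where
$$\Theta=\tau-\alpha\cdot x(\tau)-\beta_1\min_Px(\tau)-\beta_0\min_Qx(\tau).$$
When $K<M$, all $\alpha_m$ are positive. The second line of (1), with $\Delta-A=|\Delta-A|-2U$, therefore gives
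$$-\Phi(x(\tau))\ge a(W-J)-CU .$$
This also holds when $K=M$.

We claim that $\mathbf E\Theta\ge\mathbf E\Psi(\tau)+a\mathbf EJ-C$. In Case 3, $\Theta=\Psi(\tau)$. In Case 1, each inefficient step adds at least $a$ to $\tau-\sum_m\alpha_mn_m(\tau)$, and efficient steps add zero. In Case 2 with $\rho=0$, $\mathbf E\Theta=0$.

In Case 2 with $\rho>0$, every target is skipped at least $J$ times. Lemma 1, applied to its skipped observations, gives
$$x_i(\tau)\le\tau+Z_i(\tau)-J/2+F\qquad(i\in P).$$
Minimize over $i$ and use $\sum_m\alpha_mn_m(\tau)=(1-\beta_1)\tau$. This proves the claim.

In all cases, (1) also gives
$$T-\tau\le\Phi(x(\tau))+CY^*(\tau)\le U/I+CY^*(\tau).$$
So Lemma 3(a) applies with $V=U$. We obtain
$$\mathbf E\tau\ge T+\mathbf E\Psi(\lfloor T\rfloor)+a\mathbf EW-C\mathbf EU-C,$$
and Lemma 10 completes the proof. ∎

For the next two lemmas assume $2\le K<M$, so that $1\le d\le M-2$.

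**Lemma 12 (An uncontrollable direction).** *Let $B_0,\dots,B_n$ be efficient sets with $\sum_l|B_l\setminus B_{l-1}|<d$. There is a vector $v$, not identically zero on $B_0$, such that*
$$v\cdot w=0,\qquad \sum_{m\in B_l}v_m=0\quad\text{for every }l .$$
*It can be chosen from a fixed finite list.*

*Proof.* At each transition, pair the leaving cells with the entering cells and draw an edge for each pair. The resulting graph has at most $M-3$ edges, hence at least three components. The number of members of $B_l$ in a component does not depend on $l$. A component that misses $B_0$ is therefore a single cell.

The set $B_0$ meets at least two components. Indeed, suppose first that $d\le K$. A component containing all of $B_0$ would also contain the first entering cell. It would then have at least $K$ edges, which is impossible. If $d>K$, we are in Case 2 with $\rho>0$, and $i_*\in B_0$ is isolated.

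Take $v$ constant on components. We need only arrange $\sum_{B_0}v_m=0$ and $v\cdot w=0$. If every component meets $B_0$, take any nonzero solution of these two equations in at least three unknowns. Otherwise, solve the first equation nontrivially on two components meeting $B_0$. Then solve the second using an isolated cell $m\notin B_0$, which is possible since $w_m\ne0$.

The choice depends only on $B_0$ and the partition into components. ∎

**Lemma 13 (Switches).** $\mathbf E\tau_{sw}\ge d\log_2\log A-d\,\mathbf E\log_2\log(2+W)-C$.

*Proof.* **Step 1: predicting the remaining time.** Let $\omega(t,t')=\max_{t\le r\le t'}\|Y(r)-Y(t)\|$. For every $t\le\tau$,
$$|\tau-t-\Phi(x(t))|\le C\big(W+\omega(t,\tau)\big).\tag{9}$$
To see this, note that $|\Phi(x(\tau))|\le CW$ and
$$\alpha\cdot(x(\tau)-x(t))=(1-\beta_1)(\tau-t)+O(J+\omega).$$
If $\beta_1>0$, then also $\min_Px(\tau)-\min_Px(t)=\tau-t+O(W+\omega)$. For the upper bound here, follow the minimizer at time $t$. For the lower bound, follow $i_*$.

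**Step 2: scales.** Put $r_j=e^{j^2}$ and $j^*=\lfloor\sqrt{\log T}\rfloor$. Define stopping times by
$$t_{j^*+1}=0,\qquad t_{j-1}=t_j+\lfloor\Phi(x(t_j))-r_{j-1}\rfloor^+ .$$
Call $(t_j,t_{j-1}]$ *window $j$*. Its length is known at its start.

Fix $z\in\mathcal L$. Call $j\in\{1,\dots,j^*+1\}$ *bad* if either of the following occurs.

- For some $n$, $\omega(t_j,t_j+n)>e^{j/2}\sqrt{r_j}\max(1,n/r_j)$.
- Window $j$ has length at least $r_j/4$, and for some $K$-set $B$ and some listed vector $v$ not vanishing identically on $B$,
$$\Big|v\cdot(x(t_j)-z)+\sum_{t_j<t\le t_{j-1}}\sum_{m\in B}v_m\xi_m(t)\Big|\le e^{-j/4}\sqrt{r_j}.\tag{10}$$

Doob's inequality on dyadic ranges of $n$ bounds the first probability by $Ce^{-j}$. Conditioning at $t_j$ and using (F1) bounds the second by $Ce^{-j/4}$. Hence the largest bad index $j_{\rm bad}$, taken to be $0$ if none exists, has bounded mean.

Let $j_0$ be the least integer that exceeds both $j_{\rm bad}$ and a large constant and satisfies $r_{j_0}\ge W^2$. Then
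$$j_0\le C(1+j_{\rm bad})\sqrt{\log(2+W)}.\tag{11}$$

We claim that
$$r_j/2\le\tau-t_j\le2r_j\qquad(j_0\le j\le j^*).\tag{12}$$
Assume this range is nonempty. Since $j^*+1$ is not bad, (9) at $t=0$ gives $\tau\le2r_{j^*+1}$.

Now suppose that $j>j_0$ and $0\le\tau-t_j\le2r_j$. The error in (9) at $t_j$ is at most $Ce^{j/2}\sqrt{r_j}\le r_{j-1}/4$. Also $\Phi(x(t_j))\ge r_{j-1}$. This holds by the choice of $j^*$ at the first step, and by (12) for $j$ at later steps. Thus $|\tau-t_{j-1}-r_{j-1}|\le r_{j-1}/4+1$, and (12) follows by downward induction.

In particular, for $j_0<j\le j^*$, window $j$ has length at least $r_j/4>W$.

**Step 3: a window without switches forces $d$ later switches.** Let $j\le j^*$ and suppose $j'=\lfloor j/\sqrt2\rfloor-1\ge j_0$. Note that $r_{j'}\le e^{-j}\sqrt{r_j}$.

Suppose $\phi$ equals one set $B$ throughout window $j$. The window is longer than $J$, so $B$ is efficient. We claim that the sequence $\phi(t)$, $t_{j-1}\le t\le t_{j'}$, contains at least $d$ switches.

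If not, delete its inefficient sets. By the triangle inequality, this does not increase the number of switches. Lemma 12, with $B_0=B$, supplies a vector $v$.

After time $t_{j-1}$, the drift of $v\cdot x$ vanishes except on at most $J+2r_{j'}$ steps. Since $j-1$ is not bad, its noise up to time $\tau$ is at most
$$Ce^{(j-1)/2}\sqrt{r_{j-1}}=Ce^{-j/2}\sqrt{r_j}.$$
Since $v\cdot w=0$, we also have $|v\cdot(x(\tau)-z)|\le CW$. As $J\le W\le r_{j'}$, it follows that
$$|v\cdot(x(t_{j-1})-z)|\le Ce^{-j/2}\sqrt{r_j}<e^{-j/4}\sqrt{r_j}.$$
The left side equals the left side of (10), because $\sum_Bv_m=0$. So $j$ is bad, a contradiction.

**Step 4: counting.** Put $j_1=j^*$ and $j_{i+1}=\lfloor(j_i-d)/\sqrt2\rfloor-1$. Whenever $j_{i+1}\ge j_0$, the period $(t_{j_i},t_{j_{i+1}}]$ contains at least $d$ switches. Indeed, either each of its first $d$ windows contains a switch, or Step 3 applies to one of them.

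These periods are disjoint, and $j_i\ge2^{-(i-1)/2}j^*-C$. Hence, on every sample path,
$$\tau_{sw}\ge2d\log_2(j^*/j_0)-C .$$
Insert (11) and take expectations. ∎

Now average over the prior. Lemma 11 and (5) give $\mathcal E\ge-C$ and $\mathbf EW\le C(1+\mathcal E^+)$. Lemma 13, Jensen's inequality and $\tau_{sw}\ge0$ then give $\mathbf E\tau_{sw}\ge d\Lambda(\mathcal E^+)-C$. The last bound is trivial if $d=0$. **This completes Statement 2.**

For Statement 3, put $\lambda=s/c$. The upper bound follows from Statements 1 and 2 with $b=\max(b_0,\lambda)$. For the lower bound, any policy of finite risk satisfies
$$R(\Gamma)/c\ge T+\kappa\sqrt T+\mathcal E^++\lambda d\,\Lambda(\mathcal E^+)-C(1+\lambda).$$
Let $u=\mathcal E^+/(2+\lambda)$. Since $\log(2+\mathcal E^+)\le\log(2+\lambda)+\log(1+u)$,
$$d\Lambda(\lambda)-d\Lambda(\mathcal E^+)\le d\log_2\big(1+2\log(1+u)\big)\le u+C .$$
As $\lambda u\le\mathcal E^+$, we obtain (4). **This proves Statement 3 of Theorem 1.** ∎

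### D. Proof of Theorem 2

*Statement 1.* For any $K$, use the exploration rule and the closing phase of Section III-A. Let the main phase be one stage of length $n=\lfloor T\rfloor$, with workloads $n\min(K,L)/L$ on $P$ and $n(K-L)^+/N$ on $Q$.

The planned end state is within $O(1)$ of $\mathcal L$. Lemma 5 and the law of large numbers in $L^1$ give $\mathbf EH=o(T)$. Lemmas 1 and 4–6, and the analysis of the closing phase, need only finite divergences. They give the three performance bounds.

For the lower bound, $\Delta(x)$ is at most $D_1\bar x_P+D_0\bar x_Q$, where bars denote averages. The drift of this expression is at most $I$ per step. Thus $I\,\mathbf E\tau\ge A-\mathbf EU$. Lemma 10, which also needs only finite divergences, gives $R^*\ge c(T-C)$.

*Statement 2.* Take $K=M=3$, $L=2$ and $s=0$; the formulas of Case 3 do not depend on the sign of $\rho$. Choose $\max(p,2)<q<3$ and let
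$$f(y)=e^{-y},\qquad g(y)=q(1+y)^{-q-1}\qquad(y\ge0).$$
Under $f$, all moments of $\ell$ are finite. Under $g$, its upper tail is of exact order $u^{-q}$.

Lemma 11 and Case 3 of Lemma 9 use only second moments. They give
$$R^*=cT+c\,\mathbf E\Psi(\lfloor T\rfloor)+O(c),\qquad \mathbf E\Psi(n)=\tfrac12\beta_1\mathbf E|Z_1(n)-Z_2(n)|,$$
where $1,2$ are the targets.

Let $\chi\ge0$ and $\varsigma^2$ be the characteristic function and variance of $\xi_1-\xi_2$. The function $\cos u-1+u^2/2$ is nonnegative, and it is at least $1/25$ for $|u|\ge1$. The tail estimate therefore gives $\chi(t)\ge e^{-\varsigma^2t^2/2}+at^q$ on some interval $(0,t_0]$.

For symmetric $X$ we have $\mathbf E|X|=\frac2\pi\int_0^\infty(1-\mathbf E\cos tX)\,t^{-2}dt$. Hence
$$\kappa\sqrt n-\mathbf E\Psi(n)=\frac{\beta_1}\pi\int_0^\infty\frac{\chi(t)^n-e^{-n\varsigma^2t^2/2}}{t^2}\,dt\ge an^{(3-q)/2}-C .$$
Here the integrand is nonnegative on $(0,t_0]$, and the interval $[n^{-1/2},2n^{-1/2}]$ supplies the main term. The range $t>t_0$ contributes at least $-C$. The right side tends to infinity, so (4) fails. ∎
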